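# Instanton forces bind light tensor $q^2\bar q^2$ states in a constituent quark model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that light $q^2\bar q^2$ bound states exist in the constituent quark model with linear confinement and instanton-induced forces, where an earlier numerical study found only free meson pairs. We use the published meson parameters and the same confining potential for all pairs. There is an isoscalar $2^{++}$ state at least 8 MeV below the $\rho\rho$ threshold, and there are strange $2^+$ states at least 3 MeV below the $\rho K^*$ threshold. All matrix elements are obtained in closed form.

## I. Introduction

Whether the forces that build mesons and baryons also bind two quarks and two antiquarks is an old question [1,2]. Beinker, Metsch and Petry [3] examined it in a model [4] whose only spin-dependent force is the instanton-induced interaction of 't Hooft [5]. They diagonalised the Hamiltonian with up to eight oscillator quanta and presented the scalar channels. From the resulting densities they interpreted all calculated states as quasi-free meson pairs.

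Four-quark binding is best established for large quark mass ratios [6,7]. For equal masses, calculations with spin-independent colour-additive forces find none [7]. In the string model, where colour is treated adiabatically, there is variational evidence for equal-mass binding [8] and an analytic proof for mass ratios above 6402 [9]. Light vector-meson molecules have been proposed on the basis of meson exchange [10,11] and quark exchange [12], although the tensor pole of [11] is disputed [13]. Numerical work in other quark models reports $2^{++}$ binding or strong $\rho\rho$ attraction [14,15]. We know of no earlier proof that four light quarks bind in a linearly confining model with both colour configurations and the Pauli principle included.

Here we give such a proof for the model of [3]. The mechanism is that the instanton force vanishes inside a vector meson but acts between two of them. At total quark spin 2 the threshold is therefore known exactly, and the force supplies attraction without lowering it.

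We first show that no continuum lies below this threshold. We then construct a trial state of lower energy, as Hylleraas and Ore did for the positronium molecule [16].

## II. The Model

Particles 1, 2 are quarks and 3, 4 are antiquarks, with flavours $n=u,d$ or $s$, in an overall colour singlet. The Hamiltonian is

$$H=M+K+V+W, \tag{1}$$

where $M$ is the sum of the masses and $K$ is the kinetic energy in the rest frame.

The confinement term is the potential $V^\lambda_{\rm conf}$ of [3], normalised to reduce to the meson and baryon potentials:

$$V=\sum_{i<j}\Gamma_{ij}v_{ij},\qquad \Gamma_{ij}=-\tfrac3{16}\lambda_i\cdot\lambda_j. \tag{2}$$

Here $v_{ij}=a+br_{ij}$ for $q\bar q$ pairs and $v_{ij}=2(a_{qq}+b_{qq}r_{ij})$ otherwise. We do not treat the alternative potential $V^1_{\rm conf}$, whose long-range attraction is judged unphysical in [3].

The interaction $W$ is a sum over the six pairs of

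$$
\begin{aligned}
W_{qq}&=-\tilde g\,\big(P^{S=1}P_6+2P^{S=0}P_{\bar3}\big)\,G P_0,\\
W_{q\bar q}&=\hat g\,\big(\tfrac32P^{S=1}P_8+P^{S=0}(\tfrac12P_8+8P_1)\big)\,G P_0,
\end{aligned} \tag{3}
$$

with $W_{\bar q\bar q}$ conjugate to $W_{qq}$. The operators $P^S$ and $P_1,P_{\bar3},P_6,P_8$ project on the spin and colour of the pair, and $G=(\pi\Lambda^2)^{-3/2}e^{-r^2/\Lambda^2}$. The $s$-wave projector $P_0$ averages over the direction of the pair separation at fixed pair centre of mass. The flavour factors are as follows.

- $\tilde g$ equals $2g$ on antisymmetric $ud$, $2g'$ on antisymmetric $ns$, and zero on symmetric pairs.
- $\hat g$ has diagonal elements $-g$ on isovector $n\bar n$, $+g$ on isoscalar $n\bar n$, $-g'$ on $n\bar s$ and $s\bar n$, and zero on $s\bar s$. It also connects isoscalar $n\bar n$ to $s\bar s$ with strength $\sqrt2g'$.

The parameters are listed in Table I. We measure lengths in units of $(m_nb)^{-1/3}=0.53450$ fm and energies in units of $454.32$ MeV, so that $m_n=b=1$. Then

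$$gG=we^{-\gamma r^2},\qquad w>0.952,\qquad \gamma<2.087. \tag{4}$$

By (3), $W$ vanishes on a colour-singlet pair of spin 1. Let $e_0=2.3381074\ldots$ be the ground-state energy of $p^2+r$, given by the first Airy zero. The vector meson masses are exactly

$$
\begin{aligned}
m_\rho=m_\omega&=2m_n+a+e_0\simeq770.25\ {\rm MeV},\\
m_{K^*}&=m_n+m_s+a+(7/9)^{1/3}e_0\simeq924.9\ {\rm MeV},
\end{aligned} \tag{5}
$$

and in the same way $m_\phi\simeq1061$ MeV.

We use relative coordinates $\mathbf x,\mathbf y,\mathbf z$ defined by

$$\mathbf r_{13},\mathbf r_{24}=\mathbf x\pm\mathbf z,\qquad \mathbf r_{14},\mathbf r_{23}=\mathbf x\pm\mathbf y,\qquad \mathbf r_{12},\mathbf r_{34}=\mathbf y\pm\mathbf z .$$

For four nonstrange particles, $K=\frac12(p_x^2+p_y^2+p_z^2)$. We also put

$$A=r_{13}+r_{24},\quad B=r_{14}+r_{23},\quad C=r_{12}+r_{34},\quad \xi^2=x^2+y^2+z^2 .$$

Let $|A\rangle$ be the colour state with singlet pairs (13)(24), and let $|8\rangle$ be the state orthogonal to it. The state with singlet pairs (14)(23) is $|B\rangle=\frac13|A\rangle+\frac{\sqrt8}3|8\rangle$. Complementary pairs have equal $\Gamma_{ij}$, and in the basis $|A\rangle,|8\rangle$

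$$\Gamma_{13}=\begin{pmatrix}1&0\\0&-\frac18\end{pmatrix},\quad \Gamma_{14}=\begin{pmatrix}0&\frac{\sqrt2}4\\ \frac{\sqrt2}4&\frac78\end{pmatrix},\quad \Gamma_{12}=\begin{pmatrix}0&-\frac{\sqrt2}4\\ -\frac{\sqrt2}4&\frac14\end{pmatrix}. \tag{6}$$

With $\delta a=2a_{qq}-a$ and $\delta b=2b_{qq}-b$, the potential becomes

$$V=2a+V_0+\Gamma_{12}(2\delta a+\delta b\,C),\qquad V_0=\Gamma_{13}A+\Gamma_{14}B+\Gamma_{12}C, \tag{7}$$

and

$$\langle A|V_0|A\rangle=A,\qquad \langle B|V_0|B\rangle=B,\qquad \langle B|V_0|A\rangle=\tfrac13(A+B-C). \tag{8}$$

The usual colour-additive model has $\delta a=\delta b=0$. The separate baryon fit in Table I gives $\delta a=-130$ MeV and $\delta b=84$ MeV/fm. Meson masses depend on neither quantity.

## III. The Spectra

The Hamiltonian conserves the total quark spin $S$, the orbital angular momentum $L$, isospin and strangeness. For given $S$ and strangeness, let $\Sigma$ be the lowest two-meson threshold.

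For $S=2$ both mesons have spin 1. Thus $\Sigma=2m_\rho$ at strangeness zero and $\Sigma=m_\rho+m_{K^*}$ at strangeness $\pm1$. For $S=0$ and strangeness zero, $\Sigma=2m_\pi$, since the pion is the lightest meson of the model [4].

Some colour channels contain a linearly *falling* potential. An energy below $\Sigma$ therefore implies a bound state only once the continuum has been located.

**Lemma.** *If $\delta b=0$, then $H$ is bounded below and has no essential spectrum below $\Sigma$.*

*Proof.* The triangle inequality gives $|B-C|\le A$ and $|A-C|\le B$. Hence $0\le A+B-C\le2\min(A,B)$. For a colour vector $p|A\rangle+q|B\rangle$, Eq. (8) then gives

$$\langle V_0\rangle\ge\tfrac13\min(A,B)\,(|p|^2+|q|^2).$$

The squared norm of this vector is at most $\frac43(|p|^2+|q|^2)$, so

$$V_0\ge\tfrac14\min(A,B). \tag{9}$$

The other potential terms are bounded, and therefore $H$ is bounded below.

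We now adapt the localisation proof of the Hunziker–van Winter–Zhislin theorem [17]. Antisymmetry can be ignored in a lower bound. For $R\gg d\gg1$, choose a partition $\theta_0^2+\theta_A^2+\theta_B^2+\theta_\infty^2=1$ with gradients $O(1/d)$ and respective supports in

$$\{\xi\le2R\},\quad\{A\le2d,\ \xi\ge R\},\quad\{B\le2d,\ \xi\ge R\},\quad\{A,B\ge d\}.$$

The rotations in $P_0$ displace a configuration by $O(r)$, and $rG(r)$ is bounded. Consequently $\|[W,\theta_k]\|=O(1/d)$. The kinetic localisation error is $O(1/d^2)$, so

$$H=\sum_k\theta_kH\theta_k+O(1/d).$$

On the support of $\theta_\infty$, Eq. (9) gives $H\ge\Sigma$ for large $d$.

On the support of $\theta_A$ we have $x,z\le d$ and $y\ge R-2d$. Let $R\to\infty$ at fixed $d$. The terms of $W$ linking (13) to (24) tend to zero, while $W_{13}$ and $W_{24}$ do not mix $|A\rangle$ with $|8\rangle$. By (6), the off-diagonal element of $V$ remains bounded, because $|B-C|\le2d$. The element $\langle8|V|8\rangle$ tends uniformly to $+\infty$. The remaining $|A\rangle$ block describes two free mesons. Thus $H\ge\Sigma-o(1)$ on this support, and likewise on that of $\theta_B$.

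For each $\epsilon>0$ we can therefore choose $d$ and $R$ such that $H\ge\Sigma-\epsilon-{\rm const}\cdot\theta_0^2$. The last term is bounded and compactly supported, so it is relatively form compact and does not affect the essential spectrum. ∎

The next observation explains why the question of binding should be asked at $\delta a=\delta b=0$. It concerns long-range pathologies of the type discussed by Greenberg and Lipkin [18].

**Proposition.** *In the isoscalar $0^{++}$ channel with $S=0$:*

*(a) If $\delta b\ne0$, then $H$ is unbounded below.*

*(b) If $\delta b=0$ and $\delta a\neq0$, there are infinitely many eigenvalues below $2m_\pi$.*

*Proof.* Let $\chi_R$ be the pion wave function, smoothly cut off at $r=R/10$ and normalised. The cutoff costs an energy $O(R^{-2})$. Let $f$ be smooth, radial, normalised and supported in $1<y<2$. Take

$$\chi_R(r_{13})\chi_R(r_{24})\,R^{-3/2}f(y/R)\,\big(|A\rangle+\tau|8\rangle\big)$$

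with the spin-flavour state of two pions in $I=0$, and antisymmetrise. The rearranged term has disjoint support, and its coupling through $W$ is exponentially small.

(a) By (6) and (7), the part of $V$ that grows with $y$ is

$$y\begin{pmatrix}0&-\delta b/\sqrt2\\-\delta b/\sqrt2&\frac94+\frac12\delta b\end{pmatrix}. \tag{10}$$

Its determinant is negative. For a suitable fixed $\tau$, the energy therefore tends to $-\infty$ as $R\to\infty$.

(b) The mean of $B-C$ vanishes by the symmetry $\mathbf x\leftrightarrow\mathbf z$. For $\tau=O(1/R)$, the expectation of $H-2m_\pi$ is thus at most

$$-\sqrt2\,\delta a\,\tau+\tfrac92R\tau^2+O(R^{-2}).$$

The choice $\tau=\sqrt2\,\delta a/(9R)$ gives $-(\delta a)^2/(9R)+O(R^{-2})$, which is negative for large $R$.

These states are supported in $R<\xi<3R$, and the nonstrange block of $W$ preserves $\xi$. The states with $R=4^kR_0$ are therefore orthogonal and are not coupled by $H$. The min-max principle and the Lemma complete the proof. ∎

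For the values in Table I, the negative slope in (10) is only about $1.8$ MeV/fm, so a small oscillator basis would not reveal it. Both effects are artefacts of unmatched confinement parameters. Our main result is that bound states exist when these artefacts are absent.

**Theorem.** *Let $\delta a=\delta b=0$, and take $m_n,m_s,a,b,g,g',\Lambda$ from Table I. Then $H$ has discrete eigenvalues in the following channels with $S=2$ and $L=0$:*

*(i) strangeness $0$, $I=0$, $J^{PC}=2^{++}$, with mass below $2m_\rho-8$ MeV;*

*(ii) strangeness $\pm1$, $I=\frac12$, $J^P=2^+$, with mass below $m_\rho+m_{K^*}-3$ MeV.*

*The isoscalar state remains bound for all $g\ge103$ MeV fm$^3$ and $0<\Lambda\le0.37$ fm. All these statements also hold if $P_0$ is omitted from (3).*

By the Lemma, it suffices to find trial states with these quantum numbers and energies. We construct them in the next section.

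## IV. Internal Structure

We begin with the isoscalar state. Take all four spins aligned, so that every pair has spin 1. Let $|0\rangle$ and $|1\rangle$ be the nonstrange flavour states with $I=0$ and $I_{12}=I_{34}=0$ or $1$. We choose phases so that

$$\tfrac12|0\rangle+\tfrac{\sqrt3}2|1\rangle\quad\text{and}\quad\tfrac12|0\rangle-\tfrac{\sqrt3}2|1\rangle \tag{11}$$

have isoscalar pairs (13)(24) and (14)(23), respectively.

Let $\Phi$ be a real function of $x^2+z^2$ and $y^2$, and let $\tilde\Phi$ be its image under $\mathbf y\leftrightarrow\mathbf z$. Our trial state is

$$\Psi=\Phi\,|A\rangle F_++\tilde\Phi\,|B\rangle F_-,\qquad F_\pm=\cos\vartheta\,|0\rangle\pm\sin\vartheta\,|1\rangle,\qquad\vartheta=15^\circ. \tag{12}$$

Here $F_+$ is an equal superposition of $\rho\rho$ and $\omega\omega$. Exchanging the quarks, or the antiquarks, interchanges $\Phi|A\rangle$ with $\tilde\Phi|B\rangle$ and sends $F_\pm$ to $-F_\mp$. Thus $\Psi$ obeys the Pauli principle, and it has the quantum numbers in (i).

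Define

$$
\begin{aligned}
N&=\langle\Phi|\Phi\rangle,&E&=\langle\Phi|K+A-2e_0|\Phi\rangle,\\
\tilde N&=\langle\tilde\Phi|\Phi\rangle,&\tilde E&=\langle\tilde\Phi|K+A+B-C-2e_0|\Phi\rangle,\\
J&=\langle\Phi|e^{-\gamma r_{12}^2}P_0|\Phi\rangle .
\end{aligned}
$$

By the symmetries of $\Phi$, the pairs 34, 14 and 23 give the same integral $J$.

Consider first the pair 12. We have $P_6|A\rangle=P_6|B\rangle$, with squared norm $\frac23$. Also $P_0\tilde\Phi=P_0\Phi$, since the two functions differ only by $\mathbf r_{12}\to-\mathbf r_{12}$. The two terms of (12) therefore add coherently. The same holds for the pair 34, so

$$\langle\Psi|W_{12}|\Psi\rangle=\langle\Psi|W_{34}|\Psi\rangle=-2\cos^2\vartheta\cdot\tfrac23\cdot4wJ=-\Big(\tfrac83+\tfrac4{\sqrt3}\Big)wJ. \tag{13}$$

Next, $W_{14}$ annihilates the second term of (12). In the first term the octet probability is $\frac89$. By (11), $\langle\hat g\rangle=g(2\cos^275^\circ-1)=-\frac{\sqrt3}2g$. The other $q\bar q$ pairs give the same result:

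$$\langle\Psi|W_{q\bar q}|\Psi\rangle=-\tfrac32\cdot\tfrac89\cdot\tfrac{\sqrt3}2\,wJ=-\tfrac2{\sqrt3}\,wJ. \tag{14}$$

Combining these with (8), and writing $\kappa=\frac13\cos2\vartheta=\sqrt3/6$, we obtain

$$\frac{\langle\Psi|H-2m_\rho|\Psi\rangle}{\langle\Psi|\Psi\rangle}=\frac{E+\kappa\tilde E-\big(\frac83+\frac8{\sqrt3}\big)wJ}{N+\kappa\tilde N}. \tag{15}$$

For the spatial function we take

$$\Phi=\sum_{k=1}^4c_k\exp\!\big[-\tfrac12\alpha_k(x^2+z^2)-\tfrac12\beta_ky^2\big], \tag{16}$$

$$\alpha=(0.8,\,1.6,\,0.8,\,1.6),\quad\beta=(0.06,\,0.06,\,0.35,\,0.35),\quad c=(1,\,1.4,\,2.2,\,6.8).$$

For two terms with exponents $(\alpha,\beta)$ and $(\alpha',\beta')$, put

$$s=\alpha+\alpha',\quad t=\beta+\beta',\quad u=\alpha+\beta',\quad v=\alpha'+\beta.$$

A centred Gaussian vector with variance $\sigma^2$ per component has mean length $2\sqrt{2/\pi}\,\sigma$. After removal of a common factor $(2\pi)^{9/2}$, the contributions to $N,E,\tilde N,\tilde E$ are therefore $n,\ ne,\ \tilde n,\ \tilde n\tilde e$, where

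$$
\begin{aligned}
n&=(s^2t)^{-3/2},\qquad\tilde n=(suv)^{-3/2},\\
e&=\frac32\Big(\frac{2\alpha\alpha'}s+\frac{\beta\beta'}t\Big)+\frac8{\sqrt{\pi s}}-2e_0,\\
\tilde e&=\frac32\Big(\frac{\alpha\alpha'}s+\frac{\alpha\beta'}u+\frac{\alpha'\beta}v\Big)
+4\sqrt{\frac2\pi}\Big(\sqrt{\tfrac1s+\tfrac1u}+\sqrt{\tfrac1s+\tfrac1v}-\sqrt{\tfrac1u+\tfrac1v}\Big)-2e_0 .
\end{aligned} \tag{17}
$$

For $J$, use $\mathbf r=\mathbf y+\mathbf z$ and $\mathbf r'=\mathbf y-\mathbf z$, with Jacobian $\frac18$. The angular dependence of a Gaussian is $e^{\nu\,\mathbf r\cdot\mathbf r'}$ with $\nu=(\alpha-\beta)/4$. The projector replaces this factor by $\sinh(\nu rr')/(\nu rr')$. We write the product of two hyperbolic sines as a difference of hyperbolic cosines and use

$$\int_0^\infty\!\!\int_0^\infty e^{-pr^2-qr'^2}\cosh(2krr')\,dr\,dr'=\frac{\pi}{4\sqrt{pq-k^2}},$$

with $q=(s+t)/8$ and $p=q+\gamma$. The contribution to $J$ is then

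$$j=\frac{2s^{-3/2}}{D_+D_-(D_++D_-)},\qquad D_+^2=st+2\gamma(s+t),\quad D_-^2=uv+2\gamma(s+t). \tag{18}$$

By (4), setting $w=0.952$ and $\gamma=2.087$ can only raise the trial energy. Table II lists (17) and (18) for these values. The weighted sums are

$$N=32.057,\quad\tilde N=11.283,\quad E=3.902,\quad\tilde E=-1.715,\quad J=0.5868 .$$

Allowing an error of one unit in the last digit of every table entry, we have

$$N+\kappa\tilde N<35.32,\qquad E+\kappa\tilde E<3.408,\qquad J>0.5867. \tag{19}$$

The attractive term in (15) exceeds $4.068$. The quotient is therefore below $-0.660/35.32$, which is less than $-8.4$ MeV. This proves (i).

The numerator remains negative for $g\ge103$ MeV fm$^3$, because $\frac{103}{122}\cdot4.068>3.408$. At fixed $g$ we have $w\propto\gamma^{3/2}$, and $\gamma^{3/2}j$ increases with $\gamma$. Since all $c_k$ are positive, reducing $\Lambda$ lowers the trial energy.

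We turn to the strange states. Take $\bar q_3=\bar n$ and $\bar q_4=\bar s$. These antiquarks may be treated as distinguishable, provided $\tilde g$ is replaced by $2g'$ in $W_{34}$. Now let $|0\rangle$ and $|1\rangle$ be the $I=\frac12$ states of particles 1, 2, 3 with $I_{12}=0$ and $1$. The two combinations (11) have $I_{13}=0$ and $I_{23}=0$, respectively. We use (12) and (16) again, with three changes.

*Kinetic energy.* The state is even in each of $\mathbf x,\mathbf y,\mathbf z$, so all four $\langle p_i^2\rangle$ coincide. Since $m_n/m_s=\frac59$, the kinetic expectation is multiplied by $\frac14(3+\frac59)=\frac89$. We shrink the state by the factor $\lambda=(8/9)^{1/3}$. The expectation of $K+V_0$ is then $\lambda$ times its previous value, and $\gamma$ is replaced by $\lambda^2\gamma$.

*Range of the force.* In (18) we have $st,uv\le(s+t)^2/4$ and $s+t\le3.9$. Each $D_\pm^2$ is therefore multiplied by at most $(\lambda^2+0.234)/1.234<0.9389$. It follows that

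$$J(\lambda^2\gamma)\ge1.099\,J(\gamma). \tag{20}$$

*The projector for unequal masses.* For the pairs 14, 24 and 34, the centre of mass differs from the midpoint by $\mathbf r/7$. The true projector is $U^\dagger P_0U$. Here $P_0$ is the equal-mass projector, and $U$ translates the separation of the two pair midpoints by $\pm\mathbf r/7$. The Cauchy–Schwarz inequality gives

$$\|G^{1/2}P_0U\psi\|^2\ge\frac{|\langle P_0\psi|G|U\psi\rangle|^2}{\langle\psi|GP_0|\psi\rangle}. \tag{21}$$

We apply this with $\psi=\Phi$, $\tilde\Phi$ and $\Phi+\tilde\Phi$, respectively. In each case the translated coordinate has exponents $\alpha$ and $\alpha'$. Integrating over it produces the radial factor $\exp[-\alpha\alpha'r^2/(98s)]$.

This factor increases $\lambda^2\gamma$ in (18) by less than $0.0082$. Each positive term $j$ is thus multiplied by at least $(1+0.0082/\lambda^2\gamma)^{-3/2}$. By (21), the true matrix element is at least $\eta$ times the equal-mass one, where

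$$\eta=(1+0.0082/\lambda^2\gamma)^{-3}>0.987 .$$

We can now collect the terms in the normalisation of (15).

- The pairs 12, 13 and 23 give $-(\frac43+\frac4{\sqrt3})wJ$, by (13) and (14).
- The pairs 14 and 24 have $\hat g=-g'$ and together give at most $-\frac43\eta(g'/g)wJ$.
- The pair 34 gives at most $-(\frac43+\frac2{\sqrt3})\eta(g'/g)wJ$. Here we have dropped its nonpositive contribution in the flavour state $|1\rangle$.

With $g'/g=82/122$, the total is below $-6.177\,wJ(\lambda^2\gamma)$. Using (5), (19) and (20), the numerator for $H-m_\rho-m_{K^*}$ is at most

$$
\begin{aligned}
&\lambda(E+\kappa\tilde E)+e_0\big[2\lambda-1-(7/9)^{1/3}\big](N+\kappa\tilde N)-6.177\,wJ(\lambda^2\gamma)\\
&\qquad<3.277+0.278-3.791=-0.236 .
\end{aligned}
$$

The quotient is below $-0.236/35.32$, which is less than $-3$ MeV. Charge conjugation gives the opposite strangeness. This proves (ii).

Finally, every contribution of $W$ used above is a negative multiple of some $\langle\psi|GP_0|\psi\rangle$. Since $G\ge GP_0$, omitting the projector lowers the trial energies. The proof of the Lemma is unchanged, so the Theorem is proved. ∎

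The attraction is not produced by our setting $\delta a=\delta b=0$. Restoring the baryon values of Table I adds

$$-\kappa\big(2\delta a\,\tilde N+\delta b\,\langle\tilde\Phi|C|\Phi\rangle\big)$$

to the numerator of (15). The last square root in (17) gives $\langle\tilde\Phi|C|\Phi\rangle=45.55$. The added term is then less than $0.57$, and the same localised isoscalar state still lies below $2m_\rho$.

## V. Conclusion

The spectrum of the instanton quark model does not consist only of quasi-free meson pairs. With colour-additive confinement and unchanged meson parameters, it contains at least five bound tensor states: one isosinglet and two strange isodoublets. Their masses lie below about 1532 MeV and 1692 MeV, respectively. The largest attraction in the trial states comes from colour-sextet, spin-1 pairs, which occur in neither mesons nor baryons.

The binding energies obtained are lower bounds. The model has no tensor force or pair creation, so physical counterparts of these states would be resonances.

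In the scalar isoscalar channel, unmatched confinement parameters always produce spectrum below $2m_\pi$, but only through long-range artefacts. We have not decided whether the scalar channels bind when $\delta a=\delta b=0$.

## Tables

**Table I.** Parameters of [3,4]. We use $\hbar c=197.327$ MeV fm.

| Parameters | Values |
|---|---|
| $m_n,\ m_s$ | 300, 540 MeV |
| $a,\ a_{qq}$ | −892, −511 MeV |
| $b,\ b_{qq}$ | 850, 467 MeV/fm |
| $g,\ g'$ | 122, 82 MeV fm³ |
| $\Lambda$ | 0.37 fm |

**Table II.** The closed expressions (17) and (18) for the trial function (16), at $\gamma=2.087$. Row $kl$ has weight $(2-\delta_{kl})c_kc_l$.

| $kl$ | weight | $n$ | $e$ | $\tilde n$ | $\tilde e$ | $j$ |
|---|---|---|---|---|---|---|
| 11 | 1 | 5.873111 | 0.13703 | 0.776828 | −0.24112 | 0.0233935 |
| 22 | 1.96 | 0.734139 | 0.29192 | 0.038190 | −0.70042 | 0.0028936 |
| 33 | 4.84 | 0.416863 | 0.35453 | 0.324883 | 0.24881 | 0.0138808 |
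| 44 | 46.24 | 0.052108 | 0.50942 | 0.023560 | −0.04803 | 0.0020625 |
| 12 | 2.8 | 1.740181 | −0.11775 | 0.157679 | −0.71320 | 0.0070204 |
| 13 | 4.4 | 0.929960 | 0.16886 | 0.502372 | −0.00807 | 0.0176751 |
| 14 | 13.6 | 0.275544 | −0.08592 | 0.101970 | −0.45496 | 0.0056282 |
| 23 | 6.16 | 0.275544 | −0.08592 | 0.123846 | −0.40505 | 0.0057015 |
| 24 | 19.04 | 0.116245 | 0.32375 | 0.029996 | −0.37695 | 0.0024235 |
| 34 | 29.92 | 0.123515 | 0.09975 | 0.080091 | −0.13612 | 0.0046771 |
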